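\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Universal dynamics in multilevel mutation-selection systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
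\maketitle

\begin{abstract}
We study which long-time behaviours can occur in Kimura's diffusion model of group selection and in its multitype extension due to Dawson. The model is universal already with two types. For any given rates of migration, genetic drift and mutation, and any vector field pointing into a ball of any dimension, there are polynomial fitness functions at the two levels for which an open set of solutions follows that vector field, from one cycle of an internal oscillation to the next, up to an arbitrarily small $C^1$ error. For $K$ types and weak selection we reduce all solutions to a flow on the simplex and find a sharp transition in Wright's migration parameter $\kappa$. If $\kappa<1$, selection between demes alone approximates every replicator flow, and the mean deme fitness can be prescribed independently of the flow. If $\kappa\ge1$ and $K\ge 3$, an explicit identity obstructs this.
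\end{abstract}

\noindent{\bf Keywords:} Multilevel selection, Kimura's equation, slow manifold, chaos.\medskip

\noindent{\bf AMS Subject Classification: 60J70, 92D15, 92D25, 37L25}

\tableofcontents

\section{Introduction}

In a subdivided population, selection can act on the individuals within a deme (level I) and on the demes themselves (level II). Each mechanism is usually pictured as a climb on a fitness landscape, and the classical question is which of the two prevails. This presupposes that the population settles down. In this paper we ask what the standard diffusion model can do in the long run, and we show that it can imitate any finite dimensional dynamical system.

\subsection{Historical remarks on the diffusion model of group selection}

Kimura (1983) \cite{K83} considered infinitely many demes containing two types. If $u(t,x)$ is the density of demes in which type 1 has frequency $x$, then
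\begin{equation}\label{kim}
\partial_tu=\frac\gamma2\,\partial_x^2\big(x(1-x)u\big)-\partial_x(Mu)+s_2\Big(V_2-\int_0^1V_2u\,dx\Big)u,
\end{equation}
where
\[
M(t,x)=m_{21}(1-x)-m_{12}x+c(\theta_t-x)+x(1-x)s(x),\qquad \theta_t=\int_0^1xu\,dx .
\]
Here $\gamma$ is the resampling rate, $c$ the migration rate, $m_{12},m_{21}$ the mutation rates, $s(x)$ the advantage of type 1 within a deme, and $V_2(x)$ the fitness of a deme. The ratio
\[ \kappa=2c/\gamma \]
is the parameter $4N_em$ of Wright's (1931) \cite{W31} island model for diploids. Kimura took $s$ to be a negative constant and $V_2(x)=x$, and found that the altruistic type prevails when $s_2>\kappa|s|$.

Existence and uniqueness were proved by Shimakura (1985) \cite{Sm85}, and for several types by Shiga (1987) \cite{Sh87}. Ogura and Shimakura (1987) \cite{OS87} enumerated the equilibria in Kimura's case and studied their stability. Fontanari and Serva (2014) \cite{FS14} considered nonlinear $V_2$ and found phases of coexistence and of bistability. Without migration the equation is a normalized linear equation, and Velleret \cite{V20} proved convergence to quasi-stationary distributions. If genetic drift is removed as well, the outcome depends on the tail of the initial distribution; see Luo and Mattingly (2017) \cite{LM17} and Cooney and Mori (2022) \cite{CM22}.

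Dawson \cite{D18} embedded (\ref{kim}) in a class of two level Fleming-Viot processes with any finite number of types, polynomial deme fitness and state-dependent individual fitness, with the aim of understanding their long-time behaviour. He suggested \cite[Remark 3]{D18} that, for suitable fitness functions and with recombination, the deterministic members of this class might be periodic or chaotic.

\subsection{Description of the results}

\subsubsection{Two types}

Our main result, Theorem \ref{T1}, is that neither recombination nor additional types are needed, and that much more than chaos occurs. Fix any $c,\gamma>0$ and $m_{12},m_{21}\ge0$. Let $X$ be any $C^1$ vector field pointing into a ball of $\R^d$, for any $d$. Then there are polynomials $s$ and $V_2$ for which (\ref{kim}) has an invariant manifold of dimension $d+1$ that attracts an open set of initial distributions. The solutions on this manifold oscillate. From one cycle to the next, the remaining $d$ coordinates change by
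\[ z\mapsto z+k^{-1}\widetilde X(z), \]
where $k$ is large and $\widetilde X$ is as close to $X$ in $C^1$ as we wish. In particular (\ref{kim}) has chaotic attractors of arbitrarily high dimension. Level II selection can be taken arbitrarily weak.

\subsubsection{Selection between demes alone}

For $K$ types without mutation and with weak selection, Theorem \ref{T2} reduces \emph{every} solution to a flow on the simplex of mean type frequencies. Theorem \ref{T3} describes the flows that level II selection produces by itself. When $\kappa<1$ they are dense among all replicator flows, and the mean deme fitness can be prescribed independently of the flow. When $\kappa\ge1$ and $K\ge3$ they are not dense: they satisfy a discrete version of the curl condition, which for $\kappa>1$ characterizes them among polynomial fields. On balls of diameter less than $\sqrt2/\kappa$ there is no restriction. So there is no general maximization principle for group selection, even when individual selection is absent.

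\subsubsection{Related ideas}

Proving complexity by realizing arbitrary vector fields goes back to Smale (1976) \cite{S76} for competing species, and to Fiedler and Pol\'a\v cik (1990) \cite{FP90} and Pol\'a\v cik (1995) \cite{P95} for scalar parabolic equations. In those works the nonlinearity is at one's disposal. In (\ref{kim}) the quadratic nonlinearity is dictated by the model, and only two functions of one variable are free.

Our two type construction uses demes that are held at different peaks of the level I landscape and compete weakly with each other. This is the setting of Wright's shifting balance theory and of Boyd and Richerson (1990) \cite{BR90}. It leads to competitors limited by a single factor. That competition for few limiting factors can sustain oscillations was discovered by McGehee and Armstrong (1977) \cite{MA77} and, for one factor, by Nitecki (1978) \cite{N78}. The pulses in Proposition \ref{P.ode} are modelled on the needle variations of control theory. Averaging weak selection over the neutral equilibrium of a deme is standard; see Lessard (2009) \cite{L09} and Schonmann, Vicente and Caticha (2013) \cite{SVC13}. What is new in Section 5 is the global reduction and the description of the resulting flows.

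\subsection{Outline of the paper}

Section 2 defines the multitype equation and its moment formulation. Section 3 contains the invariant manifold lemmas, which are classical in substance but are needed with uniform constants. Section 4 proves universality for two types. Section 5 treats weak selection among $K$ types, gives examples and lists open questions.

\section{Multitype-multilevel mutation-selection models}

\subsection{The nonlinear equation}

The state of a deme is a point of $\Delta=\{x\in[0,\infty)^K:\sum x_i=1\}$. The state of the system is an element $\nu$ of $\cP(\Delta)$, the probability measures on $\Delta$ with the weak topology. Throughout, $c,\gamma>0$, $m_{ij}\ge 0$, and the fitness functions $V_1(i,\cdot)$ and $V_2$ are polynomials on $\Delta$. Put
\begin{align*}
b_i(x)&=\sum_j(m_{ji}x_j-m_{ij}x_i)+s_1x_i\Big(V_1(i,x)-\sum_jx_jV_1(j,x)\Big),\\
L^0_\theta f&=\frac\gamma2\sum_{i,j}x_i(\delta_{ij}-x_j)\partial_i\partial_jf+c\sum_i(\theta_i-x_i)\partial_if,\qquad L_\theta=L^0_\theta+b\cdot\nabla .
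\end{align*}
We study the equation
\begin{equation}\label{main}
\frac{d}{dt}\nu_t(f)=\nu_t(L_{\theta_t}f)+s_2\big(\nu_t(V_2f)-\nu_t(V_2)\nu_t(f)\big),\qquad\theta_t=\nu_t(x),
\end{equation}
required for all polynomials $f$. This is the process of \cite[Theorem 1]{D18} without level II resampling, with state-dependent level I fitness as in \cite[Remark 5]{D18}. For $K=2$ it is the weak form of (\ref{kim}), with $s=s_1(V_1(1,\cdot)-V_1(2,\cdot))$. By adding constants and adjusting $s_1,s_2$ one can always give the fitness functions values in $[0,1]$, so we do not impose this.

\subsection{The moment formulation}

Equation (\ref{main}) makes sense for linear functionals $\ell$ on polynomials. If $T$ is an operator, we write $\ell T$ for the functional $f\mapsto\ell(Tf)$. Use $x_1,\dots,x_{K-1}$ as coordinates and let $n$ run over multi-indices. For $k=-1,0,1$ let $\M^k$ be the Hilbert space of functionals with
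\[ |\ell|_k^2=\sum_n(1\vee|n|)^{2k}R^{-2|n|}\ell(x^n)^2<\infty .\]
We write $\M=\M^0$ and $|\cdot|=|\cdot|_0$. The inner product of $\M$ extends to $\M^{-1}\times\M^1$. For $R>1$ each of these norms metrizes $\cP(\Delta)$. We have
\[
L_\theta^0x^n=\sum_in_i\Big(\frac\gamma2(n_i-1)+c\theta_i\Big)x^{n-e_i}-|n|\Big(\frac\gamma2(|n|-1)+c\Big)x^n .
\]
Let $w(1)=0$ and $\max_{i<K}|\theta_i|\le3$. The last term contributes at least $\min(\gamma/2,c)|w|_1^2$ to $-(wL^0_\theta,w)$. By the Cauchy-Schwarz inequality the others contribute at most $CR^{-1}|w|_1^2$ in absolute value. We fix $R>4$ so large that, for some $a>0$ and all such $w$ and $\theta$,
\begin{equation}\label{coer}
-(wL^0_\theta,w)\ge a|w|_1^2 .
\end{equation}
A \emph{moment solution} is a continuous path $\ell_t$ in $\M^1$ with $\ell_t(1)=1$ that satisfies (\ref{main}).

\begin{proposition}\label{P.wp}
For each $\nu_0\in\cP(\Delta)$ there is exactly one moment solution starting at $\nu_0$. It stays in $\cP(\Delta)$ and depends continuously on $\nu_0$, locally uniformly in $t$. Moreover
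\begin{equation}\label{FK}
\nu_t(f)=E\big[f(Z_t)e^{s_2\int_0^tV_2(Z_r)dr}\big]\Big/E\big[e^{s_2\int_0^tV_2(Z_r)dr}\big],
\end{equation}
where $Z$ is a diffusion with generator $L_{\theta_t}$ and initial law $\nu_0$. If there is no mutation and $\nu_0$ is carried by a face of $\Delta$, then so is $\nu_t$.
\end{proposition}

\begin{proof}
For constant $\theta\in\Delta$ the operator $L_\theta$ generates a diffusion on $\Delta$ \cite[Ch.~8, Theorem 2.8]{EK86}. On the successive intervals $[j/k,(j+1)/k)$ freeze $\theta$ at the mean of the measure (\ref{FK}) at time $j/k$. The resulting diffusions are tight, and each moment of the resulting measures is Lipschitz in $t$ uniformly in $k$. Any limit as $k\to\infty$ satisfies (\ref{main}) and (\ref{FK}). Without mutation the construction stays in any face that carries $\nu_0$.

Let $\ell$ be any moment solution and $w=\ell-\nu$. On bounded time intervals, $\dot w-wL^0_{\theta_t}$ has $\M^{-1}$ norm at most $C|w|$, where $\theta_t=\nu_t(x)$. Indeed it involves only operators of order at most one with polynomial coefficients. By (\ref{coer}),
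\[ \half\tfrac{d}{dt}|w|^2\le-a|w|_1^2+C|w||w|_1\le C'|w|^2 .\]
This gives uniqueness and continuous dependence.
\end{proof}

\section{Reduction to finite dimensions}

\subsection{Reduced equations}

Let $D$ be a bounded open subset of a finite dimensional affine space, or a closed simplex. Let $Y$ be a $C^1$ vector field whose flow $\psi_t$ maps $D$ into itself for $t\ge0$.

\begin{definition}
Equation (\ref{main}) \emph{reduces to $(Y,D)$ on} $\cU\subset\cP(\Delta)$ if there are a $C^1$ embedding $J:\overline D\to\M$ and a continuous surjection $\Pi:\cU\to D$ such that
\begin{itemize}
\item[(i)] $t\mapsto J(\psi_ty)$ is a moment solution for every $y\in D$;
\item[(ii)] $|\nu_t-J(\psi_t\Pi\nu_0)|\to0$ exponentially fast for every $\nu_0\in\cU$.
\end{itemize}
\end{definition}

The limit sets of the solutions starting in $\cU$ are then exactly the images under $J$ of the limit sets of the orbits in $D$. In particular these images consist of probability measures. We call $\Pi$ the \emph{phase}.

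\subsection{Invariant graphs}

\begin{lemma}\label{L.graph}
Let $0<\lambda<1$ and $\mu=(1+\lambda)/2$. There are $\delta_0,C>0$, depending only on $\lambda$, with the following property. Let $T=\R^d\times\{|w|\le r\}$, where $w$ ranges over a Hilbert space. Let $(y,w)\mapsto(y+P(y,w),Q(y,w))$ map $T$ into itself, with uniformly continuous derivative, and suppose that
\[ |D_wQ|\le\lambda,\qquad |DP|\le\delta,\qquad|D_yQ|\le\delta,\qquad\delta\le\delta_0 .\]
Then the points having an infinite backward orbit in $T$ form the graph of a $C^1$ function $h$ with $|Dh|\le C\delta$, and $\psi(y)=y+P(y,h(y))$ is a diffeomorphism of $\R^d$. There is a continuous map $\Pi:T\to\R^d$ such that every forward orbit satisfies
\[ |w_n-h(y_n)|\le2r\mu^n,\qquad|y_n-\psi^n\Pi(y_0,w_0)|\le Cr\|DP\|_\infty\,\mu^n .\]
\end{lemma}

\begin{proof}
We use the graph transform of \cite{HPS77}. If $h$ has Lipschitz constant $l\le1$, then $y\mapsto y+P(y,h(y))$ has an inverse with Lipschitz constant at most $(1-2\delta)^{-1}$. So the image of the graph of $h$ is a graph with Lipschitz constant at most $(\lambda l+\delta)/(1-2\delta)$. This transform contracts the supremum norm by the factor $\lambda+\delta\le\mu$. Its fixed point $h$ has $l\le C\delta$. The induced map on derivatives,
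\[ H\mapsto(D_yQ+D_wQ\,H)(I+D_yP+D_wP\,H)^{-1},\]
is also a contraction on $|H|\le 1$, so $h$ is $C^1$ by the fibre contraction argument.

Along an orbit we have $|w_{n+1}-h(y_{n+1})|\le\mu|w_n-h(y_n)|$. This gives the first estimate and the description of the graph. It also gives $|y_{n+1}-\psi(y_n)|\le2r\|DP\|_\infty\mu^n$. For $\delta_0$ small, $\mu/(1-2\delta)\le(1+\mu)/2$. Hence $\psi^{-n}(y_n)$ converges uniformly to a limit $\Pi$, and summing the geometric series gives the second estimate.
\end{proof}

\subsection{Slow manifolds with uniform constants}

Let $\cV\subset\cH\subset\cV'$ be a Gelfand triple of Hilbert spaces with $|\cdot|_\cH\le|\cdot|_\cV$. Consider
\begin{equation}\label{slow}
\dot y=\ve F_0(y,w),\qquad\dot w+A(y,w)w=\ve F_1(y,w),
\end{equation}
with $w$ locally in $L^2(\cV)\cap H^1(\cV')$ as a function of time.

\begin{lemma}\label{L.slow}
Let $F_0,F_1,A$ map $\R^d\times\{|w|_\cH<1\}$ into $\R^d$, $\cV'$ and $\mathcal L(\cV,\cV')$ respectively, with $C^3$ norms at most $C_0$. Suppose that $\langle A(y,0)v,v\rangle\ge a|v|_\cV^2$ with $a>0$. There are $\ve_0,r,\omega,C>0$, depending only on $d,a,C_0$, such that the following holds for $0<\ve\le\ve_0$.

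\noindent(a) System (\ref{slow}) has an invariant graph $w=h(y)$ with $\|h\|_{C^1(\R^d,\cH)}\le C\ve$. It contains every solution that is defined for all real $t$ and stays in $T=\R^d\times\{|w|_\cH\le r\}$.

\noindent(b) Let $\psi_t$ be the flow of $\ve F_0(y,h(y))$. Each point of $T$ starts a unique global solution, which satisfies $|w(t)|_\cH\le C(\ve+|w(0)|_\cH)$. There is a phase $\Pi$, depending continuously on the starting point, with
\[ |y(t)-\psi_t\Pi|\le C\ve e^{-\omega t},\qquad|w(t)-h(\psi_t\Pi)|_\cH\le Ce^{-\omega t}.\]

\noindent(c) The map $y\mapsto\Pi(y,0)$ is onto $\R^d$.
\end{lemma}

\begin{proof}
Let $\mathbb W=L^2(0,1;\cV)\cap H^1(0,1;\cV')\subset C([0,1];\cH)$. By Lions' theorem \cite[Ch.~3]{LM72}, the map $w\mapsto(\dot w+A(y_0,0)w,w(0))$ is an isomorphism of $\mathbb W$ onto $L^2(0,1;\cV')\times\cH$. Its inverse $S_{y_0}$ is bounded in terms of $a$ and $C_0$. On $[0,1]$ the initial value problem reads
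\[ y=y_0+\ve\int_0^{\cdot}F_0(y,w)\,dt,\qquad w=S_{y_0}\big[(A(y_0,0)-A(y,w))w+\ve F_1(y,w),\,w_0\big].\]
On the ball of radius $\rho$ about $(y_0,0)$ in $C([0,1];\R^d)\times\mathbb W$, the right side has Lipschitz constant at most $C(\rho+\ve)$ and lies within $C(\rho^2+\ve+|w_0|)$ of the centre. It has bounded first and second derivatives in all variables. So for small $\ve$ and $|w_0|$ there is a solution, and it has bounded first and second derivatives in $(\ve,y_0,w_0)$. Uniqueness follows from the energy inequality and Gronwall's lemma, since $A(y,w)$ is coercive for small $|w|_\cH$.

When $\ve=0$, $y$ is constant, $w=0$ is a solution, and the linearization about it decays like $e^{-at}$ in $\cH$. Therefore the time $t$ maps $(y+P_t,Q_t)$, $t\le1$, satisfy
\[ |P_t|+|DP_t|\le C\ve,\qquad|Q_t|+|D_yQ_t|\le C(\ve+|w|),\qquad|D_wQ_1|\le e^{-a}+C(\ve+|w|).\]
Thus Lemma \ref{L.graph} applies to the time one map, with $\lambda=e^{-a/2}$, both on a tube of small fixed radius $r$ and on a tube of radius $C_1\ve$. The two graphs coincide by their description through backward orbits, so $\|h\|_{C^1}\le C\ve$. A time $t$ map, $t\le1$, sends a backward orbit on the graph to a backward orbit in $T$, and hence preserves the graph. This proves (a). Part (b) follows from Lemma \ref{L.graph} at integer times and from the displayed bounds in between. Finally $\Pi(\cdot,0)$ is continuous and at bounded distance from the identity, so (c) follows from Brouwer's theorem.
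\end{proof}

\section{Long-time behaviour of two type systems}

Let $\B$ be the closed unit ball of $\R^d$. We call a $C^1$ vector field $X$ on $\B$ \emph{inward} if $X(z)\cdot z<0$ on $\partial\B$.

\begin{definition}
The pair $(Y,D)$ \emph{simulates $X$ with accuracy $\delta$} if there are a $C^1$ embedding $\iota:\B\to D$, nowhere tangent to $Y$, and an integer $k>1/\delta$ such that
\begin{itemize}
\item[(i)] for each $z\in\B$ the orbit of $\iota(z)$ returns to $\iota(\B)$, and does so first at $\iota(z+k^{-1}\widetilde X(z))$, where $\|\widetilde X-X\|_{C^1(\B)}<\delta$;
\item[(ii)] every orbit in $D$ is, after a shift of time, exponentially asymptotic to an orbit through $\iota(\B)$.
\end{itemize}
\end{definition}

The return map in (i) is a perturbed Euler step for $X$. Hence its $k$th iterate converges in $C^1$ to the time one map of $X$ as $\delta\to0$. The definition is unaffected if $Y$ is multiplied by a positive constant.

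We first prove universality for a class of ordinary differential equations, and then show that (\ref{kim}) reduces to any equation of this class up to a small error.

\subsection{Competitors limited by a single factor}

Let $S$ be the simplex of probability vectors in $\R^n$. For distinct $\xi_1,\dots,\xi_n\in[-2,2]$ and $g:\R\to\R^n$ let $Y_g$ be the vector field
\begin{equation}\label{ode}
\dot y_j=y_j\Big(g_j(\vt)-\sum_ky_kg_k(\vt)\Big),\qquad\vt=\sum_k\xi_ky_k .
\end{equation}
In the interior of $S$ write $y_j=e^{q_j}/\sum_ke^{q_k}$, with $q$ defined modulo $(1,\dots,1)$. Then
\[ \dot q=g(\vt(q)),\qquad\partial\vt/\partial q_j=(\xi_j-\vt)y_j .\]

\begin{remark}\label{R.smooth}
It is convenient to let $g$ have jumps. Suppose that a compact family of orbit segments crosses a level $\vt=\tau$ at which $g$ jumps, and that $\nabla\vt\cdot g(\tau-)$ and $\nabla\vt\cdot g(\tau+)$ are nonzero and of equal sign at each crossing. On an interval of length $\rho$ about $\tau$, replace $g$ by a smooth convex interpolation of its two branches. There the orbits solve
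\[ dq/d\vt=g(\vt)\big/\big(\nabla\vt(q)\cdot g(\vt)\big),\]
and the right side is bounded in $C^1$ as a function of $q$, uniformly in $\rho$. So the passage maps along these segments change by $O(\rho)$ in $C^1$.
\end{remark}

\subsubsection{A clock}

\begin{lemma}\label{L.clock}
Let $n=4$ and $\xi=(-2,-1,1,2)$. There is a smooth $g^0$ for which (\ref{ode}) has a periodic orbit in the interior of $S$ whose two nontrivial multipliers have modulus less than $\half$. The orbit meets each level $\vt=\tau$, $\tau\in[\frac14,\frac12]$, at exactly two points. It crosses the level transversally, once upwards and once downwards.
\end{lemma}

\begin{proof}
Let $*$ reverse the order of the four coordinates, so that $\vt(q^*)=-\vt(q)$. Put
\[ \mathsf A=(0,2,-1,0),\qquad\mathsf B=(0,1,-1,3),\qquad\tau_m=1+e^{-m},\]
with $m$ large. Let $g^0$ take the values $\mathsf A,\mathsf B,\mathsf B^*,\mathsf A^*$, from left to right, on the four intervals cut out by $-\tau_m,0,\tau_m$. Then $*$ maps solutions to solutions.

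Write $q=mp$ and divide time by $m$. The sign of $\vt-\tau$ is that of
\[ \frac1m\log\sum_{\xi_j>\tau}(\xi_j-\tau)e^{mp_j}-\frac1m\log\sum_{\xi_j<\tau}(\tau-\xi_j)e^{mp_j}.\]
As $m\to\infty$ this function converges to
\[
\begin{array}{ll}
H_-=\max(p_2-1,p_3,p_4)-p_1&\text{for }\tau=-\tau_m,\\
H_0=\max(p_3,p_4)-\max(p_1,p_2)&\text{uniformly for }|\tau|\le\half,\\
H_+=p_4-\max(p_1,p_2,p_3-1)&\text{for }\tau=\tau_m .
\end{array}
\]
The convergence is uniform in $p$, and it holds in $C^1$ near any point where each maximum is attained only once.

We follow the limiting piecewise linear motion from $(0,-u,0,-v)$, with $(u,v)$ near $(11,3)$. Near this point $H_-=p_3-p_1$. The motion has velocity $\mathsf A$, and $H_-<0$ until time $(u+1)/2$, when it reaches
\[ \big(0,\,1,\,-(u+1)/2,\,-v\big).\]
Near this second point $H_-=p_2-1-p_1$, which increases under both $\mathsf A$ and $\mathsf B$. The motion continues with velocity $\mathsf B$, and $H_0<0<H_-$ for a time $t=(1+v)/2$, after which it reaches
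\[ \big(0,\,1+t,\,-(u+1)/2-t,\,1+t\big).\]
Near this third point $H_0=H_+=p_4-p_2$, which increases at the rates $2,1,1$ under $\mathsf B,\mathsf B^*,\mathsf A^*$. So for large $m$ the true orbit crosses the levels $0$ and $\tau_m$ there in succession. By the implicit function theorem, the time between these two crossings tends to zero in $C^1$.

Now apply $*$ and subtract $(1+t)(1,1,1,1)$. We find that the passage map from $\{\vt=-\tau_m\}$ to $\{\vt=\tau_m\}$, followed by $*$, converges in $C^1$ to
\[ (u,v)\mapsto\Big(\frac{u+5}2+v,\ \frac{v+3}2\Big).\]
This map fixes $(11,3)$ and has the double eigenvalue $\half$. The fixed point persists for large $m$. By symmetry it gives a periodic orbit, whose multipliers tend to $\frac14$. On the limiting orbit $H_0$ vanishes only at the third point and at its mirror image. Near these two points it is strictly increasing, respectively decreasing, under every velocity that occurs. This proves the claim about the levels. We fix $m$ and smooth $g^0$ by Remark \ref{R.smooth}.
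\end{proof}

\subsubsection{Simulation of an arbitrary vector field}

We add $d$ rare competitors to the clock. They change only while $\vt$ passes through certain very short intervals. There they change so fast that they influence the duration of the passage.

\begin{proposition}\label{P.ode}
Let $X$ be inward and $\delta>0$. There are distinct $\xi_1,\dots,\xi_{d+4}\in[-2,2]$, a smooth $g$, and a compact subset $S_0$ of the interior of $S$ with the following property. For every vector field $Y$ sufficiently close to $Y_g$ in $C^1(S)$ there is an open positively invariant set $D\subset S_0$ such that $(Y,D)$ simulates $X$ with accuracy $\delta$.
\end{proposition}

\begin{proof}
Extend $X$ to a slightly larger ball $\B_+$, so that it points inwards on every sphere between $\partial\B$ and $\partial\B_+$. Take $\xi_1,\dots,\xi_4$ and $g^0$ from Lemma \ref{L.clock}, and choose distinct $\xi_5,\dots,\xi_{d+4}$ in $(\frac14,\frac12)$. Normalize $q_1=0$, subtracting $g^0_1$ from all components of $g^0$. For small $\eta>0$ use the coordinates
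\[ p=(q_2,q_3,q_4),\qquad z_i=q_{4+i}-\log\eta\quad(1\le i\le d).\]
Then $\vt=\vt_\eta(p,z)$ and $\eta^{-1}\partial_{z_i}\vt_\eta=(\xi_{4+i}-\vt_\eta)y_1e^{z_i}$ are smooth in $(\eta,p,z)$ up to $\eta=0$. The function $\vt_0(p)$ is that of the clock.

\medskip\noindent\emph{Step 1: pulses.} Let $\tau\in(\frac14,\frac12)$ be different from all $\xi_j$. Let $p_+$ and $p_-$ be the upward and downward crossings of this level by the clock orbit, and let $y^\pm$ be the corresponding probability vectors in $\R^4$. The gradients $((\xi_j-\tau)y_j^\pm)_{j\le4}$ are linearly independent, because $y^+\ne y^-$. So for every $\Lambda$ there is $\mathsf a\in\R^3$ with
\[ \nabla\vt_0(p_+)\cdot\mathsf a=1,\qquad\nabla\vt_0(p_-)\cdot\mathsf a=-\Lambda .\]
For $v\in(0,\infty)^d$ put $\mathsf b_i=v_i/((\xi_{4+i}-\tau)y_1^+)$, and write $v\cdot e^z=\sum v_ie^{z_i}$. The derivative of $\vt_\eta$ along the constant field $(\dot p,\dot z)=(\mathsf a,\mathsf b/\eta)$ is a function $\Sigma_\eta(p,z)$ that is smooth up to $\eta=0$, and
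\[ \Sigma_0(p_+,z)=1+v\cdot e^z,\qquad\Sigma_0(p_-,z)=-\Lambda+(y_1^-/y_1^+)\,v\cdot e^z .\]
We take $\Lambda$ so large that the second expression is negative on $\B_+$. We call $(\tau,\mathsf a,\mathsf b)$ a \emph{pulse}, and associate with it the vector field
\[ G(z)=\mathsf b\Big(\frac1{\Sigma_0(p_+,z)}+\frac1{|\Sigma_0(p_-,z)|}\Big).\]

We claim that the closed convex cone generated by these fields is all of $C^1(\B_+,\R^d)$. Letting $\Lambda\to\infty$ shows that it contains $\mathsf b/(1+v\cdot e^z)$. Divide by $|\mathsf b_i|$ and let $\tau\to\xi_{4+i}$ from either side. Since the $\xi_j$ are distinct, the cone contains both of the fields $\pm e_i/(1+v\cdot e^z)$, and hence their closed linear span. Differentiating in $v$ and letting $v\to0$, we obtain $e_i$ times every monomial in $e^{z_1},\dots,e^{z_d}$. These fields span a dense subspace, which proves the claim.

Given $\delta'>0$, we can therefore choose finitely many pulses $(\tau_l,\mathsf a_l,\mathsf b_l)$ and numbers $t_l>0$ such that
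\[ \Big\|\sum_lt_lG_l-X\Big\|_{C^1(\B_+)}<\delta' .\]
By continuity we may take the $\tau_l$ distinct.

\medskip\noindent\emph{Step 2: the return map.} For a large integer $k$ define
\[ g(\vt)=\begin{cases}(\mathsf a_l,\mathsf b_l/\eta)&\text{if }\tau_l\le\vt\le\tau_l+\eta t_l/k,\\(g^0(\vt),0)&\text{otherwise.}\end{cases}\]
As a section we take the part of $\{\vt_\eta=\frac14\}$ near the upward crossing of the clock. We parametrize it, smoothly in $\eta\ge0$, by $z\in\B_+$ and $u\in\R^2$. We do this so that the return map $\Gamma_0(u)$ of the clock satisfies $\Gamma_0(0)=0$ and $|D\Gamma_0(0)|<\half$.

An orbit that starts with $u$ small passes through each pulse interval twice per cycle. By the choice of $\mathsf a_l$, the velocities inside and outside the interval move $\vt$ in the same direction at both passages. Inside the interval use $t'=(\vt-\tau_l)/\eta\in[0,t_l/k]$ as the independent variable. Then
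\[ dp/dt'=\eta\,\mathsf a_l/\Sigma_\eta,\qquad dz/dt'=\mathsf b_l/\Sigma_\eta .\]
As $\eta\to0$ the passage map therefore converges in $C^1$. Its limit fixes $p$ and moves $z$ by the flow of $\mathsf b_l/|\Sigma_0(p,\cdot)|$ for the time $t_l/k$. Between the pulses $z$ is constant, and the passage maps converge in $C^1$ to those of the clock. So the first return map converges in $C^1$ to a map of the form
\[ (z,u)\mapsto\big(z+k^{-1}X_k(z,u),\ \Gamma_0(u)\big).\]
Expanding the finitely many flows to first order, we see that $X_k$ converges in $C^1$, as $k\to\infty$, to a smooth field $X_\infty$ with $X_\infty(z,0)=\sum t_lG_l(z)$.

Replace $u$ by $\rho u$ with $|u|\le1$. Choose first $\rho$ small, then $k>1/\delta'$ large, and then $\eta$ small. On $\B_+\times\{|u|\le1\}$ the first return map then has the form $(z+k^{-1}\widehat X(z,u),\Gamma(z,u))$, with
\begin{equation}\label{open}
\|\widehat X-X\|_{C^1}<\delta',\qquad|D_z\Gamma|<\delta',\qquad|D_u\Gamma|<\half,\qquad|\Gamma|<\half .
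\end{equation}
These inequalities survive the smoothing of $g$ by Remark \ref{R.smooth}. They then hold for every $Y$ sufficiently close to $Y_g$ in $C^1$.

\medskip\noindent\emph{Step 3: the invariant disc.} Let $\B'$ be an open ball of radius strictly between those of $\B$ and $\B_+$. For $\delta'$ small, the return map sends $\B'\times\{|u|<1\}$ into itself and preserves the condition $z\in\B$. Moreover $z$ eventually stays in a compact subset of the interior of $\B$. Let $D$ be the union of the images of $\B'\times\{|u|<1\}$ under the flow of $Y$ at times $t>-1$. This set is open and positively invariant, and it lies in a compact subset $S_0$ of the interior of $S$ that does not depend on $Y$.

Extend $\widehat X$ and $\Gamma$ to all $z\in\R^d$ by composing with a fixed smooth Lipschitz map $\R^d\to\B_+$ that is the identity on $\B'$. Lemma \ref{L.graph} gives an invariant graph $u=h(z)$ with $|Dh|\le C\delta'$. Put $\iota(z)=(z,h(z))$ and $\widetilde X(z)=\widehat X(z,h(z))$. Property (i) follows from (\ref{open}) if $\delta'$ is small. By Lemma \ref{L.graph}, every sequence of returns is exponentially asymptotic to a sequence on the graph. The return time is $C^1$, so the differences of the return times decay exponentially as well. This gives (ii).
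\end{proof}

\subsection{Selection among demes at different adaptive peaks}

\begin{proposition}\label{P.pde}
Let $K=2$ and fix $c,\gamma>0$ and $m_{12},m_{21}\ge0$. Let $\xi_1,\dots,\xi_n\in[-2,2]$ be distinct, let $g$ be smooth and let $\delta>0$. There are polynomials $s,V_2$, a number $s_2>0$ and a $C^1$ vector field $Y$ on the affine hull of $S$ such that
\[ \sup|s_2V_2|<\delta,\qquad\|Y-Y_g\|_{C^1(S)}<\delta,\]
and the following holds. If $D\subset S$ is open, positively invariant under $Y$ and at distance at least $\delta$ from $\partial S$, then (\ref{main}) reduces to $(s_2Y,D)$ on an open subset of $\cP([0,1])$.
\end{proposition}

\begin{proof}
We choose, in this order, a small $\sigma>0$, the polynomial $V_2$ and a large $N$. Constants $C$ do not depend on these choices. Constants implied by $O(\cdot)$ may depend on $\sigma$ and $V_2$, but not on $N$.

\medskip\noindent\emph{Step 1: the level I landscape.} Let $x_j=\half+\sigma\xi_j$ and $I_j=\{|x-x_j|\le\sigma^2\}$. Choose the following smooth functions from $[0,1]$ to $[0,1]$.
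\begin{itemize}
\item $W$ vanishes exactly on $\bigcup I_j$, equals $1$ at distance at least $2\sigma^2$ from $\{x_1,\dots,x_n\}$, and is monotone on each remaining interval.
\item $\zeta_j$ equals $1$ for $|x-x_j|\le2\sigma^2$ and $0$ for $|x-x_j|\ge3\sigma^2$.
\item $\chi_1,\dots,\chi_n$ have sum $1$, $\chi_j=1$ for $|x-x_j|\le3\sigma^2$, and the support of $\chi_j$ is an interval.
\end{itemize}
Take a polynomial $U$ with $\|U+NW\|_{C^2}\le1/N$, and set
\[ s=\gamma U'/2,\qquad s_2=\ve=1/N .\]
Let $\alpha=(c+2m_{21})/\gamma$, $\beta=(c+2m_{12})/\gamma$ and $\pi_0(dx)=x^{\alpha-1}(1-x)^{\beta-1}dx$. Let $\pi$ denote the probability measure proportional to $e^U\pi_0$, and also its density. With $L=L_{1/2}$ and $\partial=d/dx$ we have
\[ Lf=\frac{\gamma}{2\pi(x)}\big(x(1-x)\pi(x)f'\big)',\qquad L_\theta=L+c(\theta-\half)\partial .\]
The operator $L_\theta$ has the same divergence form with $\pi$ replaced by $\varphi_\theta\pi$, where
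\[ \varphi_\theta(x)=\big(x/(1-x)\big)^{\kappa(\theta-1/2)} .\]
As $N\to\infty$, $\pi$ converges in total variation to $\pi_0$ conditioned on $\bigcup I_j$, and $\pi(W=1)=O(e^{-N})$.

The operator $L$ is symmetric on polynomials in $L^2(\pi)$. It differs from the Jacobi operator of $\pi_0$ by the term $x(1-x)s\,\partial$, which has relative bound zero. Hence $\lambda-L$ has dense range for large $\lambda$, and $L$ is essentially self-adjoint. Let $H^k$, $|k|\le2$, be the associated scale of spaces, with norms $\|f\|_k=\|(1-L)^{k/2}f\|_{L^2(\pi)}$. Thus
\[ \|f\|_1^2=\|f\|_0^2+\cE(f),\qquad\cE(f)=\frac\gamma2\int x(1-x)f'^2\,d\pi .\]
We regard $H^{-k}$, $k\ge0$, as a space of functionals on $H^k$, identifying a function $\rho$ with the measure $\rho\pi$. Polynomials are dense in $H^1$ and $\|x^i\|_1\le C(1+i)$. So $H^{-1}$ is continuously and injectively contained in $\M^1$. For small $\sigma$ and large $N$,
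\begin{equation}\label{small}
\pi(I_j)\ge1/(2n),\qquad\|x-\half\|_0\le3\sigma .
\end{equation}

\medskip\noindent\emph{Step 2: two uniform inequalities.} We claim that
\begin{equation}\label{ineq}
\Big\|f-\sum_jf(x_j)\chi_j\Big\|_0^2\le C\,\cE(f),\qquad\|f'\|_0\le C\|f\|_2 .
\end{equation}
It suffices to consider polynomials $f$. The Cauchy-Schwarz inequality and the identity $\int_0^1(1-x)^{\beta-1}\int_0^x(1-u)^{-\beta}du\,dx=1/\beta$ give
\[ \int_{x_j}^z(f-f(x_j))^2\,d\pi_0\le C\int_{x_j}^zx(1-x)f'^2\,d\pi_0\qquad(x_j\le z\le1),\]
and the same holds to the left of $x_j$. In the support of $\chi_j$ the superlevel sets of $e^{-NW}$ are intervals containing $x_j$. Integrating over the levels and using $|U+NW|\le1$, we get $\int\chi_j(f-f(x_j))^2d\pi\le C\cE(f)$. The first claim follows by convexity.

The integral of $f'^2d\pi$ over $[\frac14,\frac34]$ is at most $C\cE(f)\le C\|f\|_2^2$. On $[0,\frac14]$ the function $U$ is within $1$ of a constant. There the formula $\frac\gamma2x(1-x)\pi(x)f'(x)=\int_0^xLf\,d\pi$ gives
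\[ |f'(x)|\le Cx^{-\alpha}\int_0^x|Lf(u)|u^{\alpha-1}du .\]
Hardy's inequality in the variable $x^\alpha$ yields $\int_0^{1/4}f'^2d\pi\le C\|Lf\|_0^2$. The interval $[\frac34,1]$ is treated in the same way. This proves (\ref{ineq}).

\medskip\noindent\emph{Step 3: approximate equilibria.} For $\theta\in[0,1]$ let $\rho_j^\theta$ be the probability measure proportional to $\zeta_j\varphi_\theta\pi$. Its mean is within $3\sigma^2$ of $x_j$. The derivative of the mean in $\theta$ is $\kappa$ times the covariance of $x$ and $\log\frac x{1-x}$, and so is at most $C\sigma^4$. Let $S'=\{y:\sum y_j=1,\ \sum|y_j|<2\}$. For $y\in S'$ the equation $\theta=\sum y_j\rho_j^\theta(x)$ has a unique solution $\Theta(y)$ by the contraction principle, and
\begin{equation}\label{Theta}
\|\Theta-\half-\sigma\,\xi\cdot y\|_{C^1(S')}\le C\sigma^2 .
\end{equation}
Put $E(y)=\sum_jy_j\rho_j^{\Theta(y)}$. Then $E(y)(\chi_j)=y_j$ and $E(y)(x)=\Theta(y)$. By (\ref{small}) we have $\|E(y)\|_0\le C$, and each derivative of $E$ is $O(1)$ in $H^0$.

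The functions $L_\theta\zeta_j$ and $L_\theta\chi_j$ are supported in $\{W=1\}$, and they are $O(1)$ in $C^1$. Integration by parts gives $\rho_j^\theta L_\theta=(L_\theta\zeta_j)\varphi_\theta\pi/\pi(\zeta_j\varphi_\theta)$. Therefore
\begin{equation}\label{leak}
\|E(y)L_{\Theta(y)}\|_0=O(e^{-N/2}),\qquad\|L_\theta\chi_j\|_1=O(e^{-N/2})
\end{equation}
for bounded $\theta$. The same bounds hold for each derivative in $y$ and $\theta$.

\medskip\noindent\emph{Step 4: slow and fast variables.} Let $\cV\subset H^0$ and $\cH\subset H^{-1}$ consist of the functionals that annihilate $\chi_1,\dots,\chi_n$. The projection $\rho\mapsto\rho-\sum\rho(\chi_j)\rho_j^{1/2}$ shows that $\cV$ is dense in $\cH$. The inner product of $H^{-1}$ extends to $H^{-2}\times H^0$ and defines a contraction $H^{-2}\to\cV'$. Its kernel consists of the functions $(1-L)\chi$ with $\chi$ in the span of the $\chi_j$. Such a function takes the value $\|\chi\|_1^2$ at $\chi$. So the contraction is injective on the functionals that annihilate all $\chi_j$.

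Write $\nu=E(y)+w$ with $y_j=\nu(\chi_j)$ and $w\in\cH$. The mean of $\nu$ is $\theta=\Theta(y)+w(x)$. Let $\cS(\nu)(f)=\nu(V_2f)-\nu(V_2)\nu(f)$. Equation (\ref{main}) is $\dot\nu=\nu L_\theta+\ve\cS(\nu)$, and it takes the form (\ref{slow}) with
\begin{align*}
F_0(y,w)_j&=\cS(\nu)(\chi_j)+N\nu(L_\theta\chi_j),\\
F_1(y,w)&=\cS(\nu)+NE(y)L_{\Theta(y)}-DE(y)F_0(y,w),\\
A(y,w)v&=-vL-c(\theta-\half)\,v\partial-c\,v(x-\half)\,E(y)\partial .
\end{align*}
In the last term $v(x-\half)$ is the value of $v$ at the function $x-\half$, which equals $v(x)$ since $v(1)=0$. We extend these maps to the affine hull of $S$ by composing with a smooth map into $S'$ that has bounded derivatives and is the identity near $S$. For $y\in S$ the functional $\ve F_1-Aw$ annihilates all $\chi_j$. By the injectivity above, a solution of (\ref{slow}) with $y(t)\in S$ solves the equation in $H^{-2}$, and so gives a moment solution.

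Multiplication by $V_2$ has norm $O(1)$ on $H^1$, and hence on $H^{-1}$. The second inequality in (\ref{ineq}) says that $\|v\partial\|_{-2}\le C\|v\|_0$. Together with (\ref{leak}), this shows that $F_0,F_1,A$ have $C^3$ norms $O(1)$.

We next check coercivity. For $v\in\cV$ the first inequality in (\ref{ineq}) gives
\[ v(f)^2\le\|v\|_0^2\min\big(\|f\|_0^2,C\cE(f)\big)\le\frac C{1+C}\|v\|_0^2\|f\|_1^2 .\]
Hence $(-vL,v)_{-1}=\|v\|_0^2-\|v\|_{-1}^2\ge\|v\|_0^2/(1+C)$. By (\ref{small}), (\ref{ineq}) and (\ref{Theta}), the other two terms of $A(y,0)v$ have $H^{-2}$ norm at most $C\sigma\|v\|_0$. So for small $\sigma$ the operator $A(y,0)$ is coercive, uniformly in $N$.

Lemma \ref{L.slow} therefore applies for all large $N$, with constants independent of $N$. We put
\[ Y(y)=F_0(y,h(y)),\qquad J(y)=E(y)+h(y).\]
Since $J(y)(\chi_j)=y_j$, the map $J$ is an injective immersion of $S$ in $H^{-1}$, and so a $C^1$ embedding in $\M$.

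\medskip\noindent\emph{Step 5: the level II fitness.} We have $\|h\|_{C^1}=O(1/N)$. By (\ref{leak}), as $N\to\infty$ the field $Y$ converges in $C^1(S)$ to the field with components
\[ y_j\Big(\bar g_j(\Theta(y))-\sum_ky_k\bar g_k(\Theta(y))\Big),\qquad\text{where}\quad\bar g_j(\theta)=\frac{\int_{I_j}V_2\varphi_\theta\,d\pi_0}{\int_{I_j}\varphi_\theta\,d\pi_0}\]
and $\Theta$ now denotes its own limit, which satisfies (\ref{Theta}).

Let $V_2$ range over $C(I_j)$ and consider the closure in $C^1[0,1]$ of the resulting numerators. It contains $\theta\mapsto\varphi_\theta(x)$ for each $x\in I_j$, and so contains $e^{\lambda\theta}$ for all $\lambda$ in an interval. Differentiating in $\lambda$, we see that it contains $e^{\lambda\theta}$ times every polynomial. So it is all of $C^1[0,1]$. The intervals $I_j$ are disjoint. By Weierstrass' theorem, a single polynomial $V_2$ therefore makes every $\bar g_j$ arbitrarily close in $C^1$ to $\theta\mapsto g_j((\theta-\half)/\sigma)$.

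By (\ref{Theta}), $(\Theta-\half)/\sigma\to\xi\cdot y$ in $C^1$ as $\sigma\to0$. Choosing $\sigma$, $V_2$ and $N$ in turn, we obtain $\|Y-Y_g\|_{C^1(S)}<\delta$ and $\sup|s_2V_2|<\delta$.

\medskip\noindent\emph{Step 6: the open set of initial laws.} Let $\cU_0$ be the set of $\nu_0\in\cP([0,1])$ for which $\frac14<\theta_t<\frac34$ on $[0,1]$. It is open by Proposition \ref{P.wp}. We claim that $\nu_0\mapsto\nu_1$ is continuous from $\cU_0$ to $H^{-1}$. In this step constants $C_N$ may depend on everything except $\nu_0$.

Consider the diffusion $Z$ of (\ref{FK}) on $[0,1]$. By the formulas of Girsanov and It\^o, its law has a bounded density with respect to that of the diffusion with $s=0$ and the same path $\theta_t$. Indeed, the logarithm of this density is $\half U(Z_1)-\half U(Z_0)$ plus the time integral of a bounded function. By the comparison theorem for one dimensional diffusions, the diffusion with $s=0$ dominates the one that starts at $0$ and has $\theta\equiv\frac14$. By the expansion in Jacobi polynomials, the law of the latter at time $1$ has a bounded density with respect to its stationary beta law. The first parameter of that beta law is $(c/2+2m_{21})/\gamma\ge\alpha/2$. The same argument applies at $x=1$. So the distribution function $\Phi$ of $\nu_1$ satisfies
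\[ \Phi(x)\le C_Nx^{\alpha/2},\qquad1-\Phi(x)\le C_N(1-x)^{\beta/2}.\]
For two laws with distribution functions $\Phi$ and $\widetilde\Phi$, integration by parts and the Cauchy-Schwarz inequality give
\[ \|\nu-\widetilde\nu\|_{-1}^2\le C_N\int_0^1(\Phi-\widetilde\Phi)^2x^{-\alpha}(1-x)^{-\beta}dx .\]
Taking $\widetilde\nu=\rho_1^{1/2}$ shows that $\nu_1\in H^{-1}$. The claim now follows from Proposition \ref{P.wp} and bounded convergence.

Let $\cU$ consist of those $\nu_0\in\cU_0$ for which $\nu_1=E(y)+w$ with $y$ in the interior of $S$, $\|w\|_{-1}<r$ and $\Pi(y,w)\in\psi_1(D)$. By the claim, $\cU$ is open and $\nu_0\mapsto\psi_{-1}\Pi(y,w)$ is a continuous map from $\cU$ to $D$. By Lemma \ref{L.slow}(b), a solution of (\ref{slow}) with phase in $D$ has $y(t)$ within $O(1/N)$ of $D$. For large $N$ it therefore stays in $S$ and is a moment solution. By the uniqueness in Proposition \ref{P.wp}, the solution starting at $\nu_1$ is $\nu_{1+t}$, and the required convergence follows.

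Finally let $\bar y\in D$. By Lemma \ref{L.slow}(c) there is $y_0$ with $\Pi(y_0,0)=\bar y$. Then $y_0\in S$, so $E(y_0)$ is a probability measure. Its solution has $\|w(t)\|_{-1}=O(1/N)$. Hence $E(y_0)$ belongs to $\cU$ and has phase $\bar y$.
\end{proof}

\subsection{Universality of Kimura's equation}

\begin{theorem}\label{T1}
Let $K=2$ and fix any $c,\gamma>0$ and $m_{12},m_{21}\ge0$. Let $d\ge1$, let $X$ be an inward vector field on the unit ball of $\R^d$, and let $\delta>0$. Then there are polynomials $s$ and $V_2$, a number $s_2>0$ with $\sup|s_2V_2|<\delta$, and a nonempty open set $\cU\subset\cP([0,1])$ on which (\ref{kim}) reduces to a vector field in dimension $d+3$ that simulates $X$ with accuracy $\delta$.
\end{theorem}

\begin{proof}
Take $\xi$, $g$ and $S_0$ from Proposition \ref{P.ode}. Apply Proposition \ref{P.pde} with a tolerance smaller than $\delta$, than the distance from $S_0$ to $\partial S$, and than the $C^1$ perturbation allowed in Proposition \ref{P.ode}.
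\end{proof}

\begin{corollary}
For any $c,\gamma>0$ and $m_{12},m_{21}\ge0$, each of the following occurs in (\ref{kim}) for suitable polynomials $s$ and $V_2$.

\noindent(a) There are at least any prescribed number of nonconstant periodic orbits, each attracting an open set of initial laws.

\noindent(b) There is a compact invariant manifold of probability measures, of arbitrarily high dimension, which attracts an open set of initial laws and on which every orbit has a positive Lyapunov exponent.
\end{corollary}

\begin{proof}
(a) Take $X$ with the prescribed number of hyperbolic sinks. For small $\delta$ they give attracting fixed points of the return map, and so attracting periodic orbits in $D$. The preimages of their basins under the phase are open and nonempty.

(b) Embed a closed manifold carrying an Anosov flow in a ball, as a normally hyperbolic attracting manifold of an inward field $X$. Such a manifold persists under $C^1$ small perturbations of the time one map, as the maximal invariant set in a neighbourhood, and the restricted map changes little in $C^1$ \cite[Theorem 4.1]{HPS77}. We apply this to the $k$th iterate of the return map. By maximality the perturbed manifold is invariant under the return map itself. The uniformly expanded cone field of the Anosov flow also persists. The union of the orbits through this manifold, mapped by $J$, has the stated properties.
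\end{proof}

\begin{remark}
With two types, level I selection in isolation is a gradient flow on an interval, and level II selection in isolation increases $\nu_t(V_2)$. The complexity comes from the way migration and drift link them. The migrant pool tilts the distribution of the demes on each peak. This changes the average fitness of the peaks, and their competition in turn changes the migrant pool. Positive mutation rates do not restore convergence to equilibrium.
\end{remark}

\section{Multitype multilevel systems}

The construction of Section 4 uses strong, state-dependent level I selection. With more types this can be dispensed with. In this section there is no mutation and $s_1=s_2=\ve$, so that $b=\ve b^1$ for a fixed polynomial field $b^1$. The case $V_1=0$ is pure level II selection.

\subsection{Weak selection}

Let $\Dir_\alpha$ be the Dirichlet distribution with parameter $\alpha\in[0,\infty)^K\setminus\{0\}$. In terms of rising factorials,
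\begin{equation}\label{dir}
\Dir_\alpha(x^n)=\prod_i(\alpha_i)_{n_i}\Big/(|\alpha|)_{|n|},\qquad|\alpha|=\sum_i\alpha_i .
\end{equation}
For a polynomial $V$ on $\Delta$ put $\widehat V(\alpha)=\Dir_\alpha(V)$ on the simplex $|\alpha|=\kappa+1$. By (\ref{dir}) the map $V\mapsto\widehat V$ is a triangular bijection of the polynomials in $K-1$ variables. Also $\Dir_{\kappa\theta}(x_iV)=\theta_i\widehat V(\kappa\theta+e_i)$. Therefore
\begin{equation}\label{mean}
\Dir_{\kappa\theta}(V)=\sum_j\theta_j\widehat V(\kappa\theta+e_j),
\end{equation}
and the covariance of $x_i$ and $V$ under $\Dir_{\kappa\theta}$ is
\begin{equation}\label{YV}
Y^V_i(\theta)=\theta_i\Big(\widehat V(\kappa\theta+e_i)-\sum_j\theta_j\widehat V(\kappa\theta+e_j)\Big).
\end{equation}
Let $\mathcal X$ be the space of $C^1$ vector fields on $\Delta$ that are tangent to every face.

\begin{theorem}\label{T2}
Fix $K,c,\gamma,V_1,V_2$. For all sufficiently small $\ve>0$ there is $Y_\ve\in\mathcal X$ such that (\ref{main}) reduces to $(\ve Y_\ve,\Delta)$ on the whole of $\cP(\Delta)$. Each $J(\theta)$ is a probability measure with mean $\theta$. In $C^1(\Delta)$,
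\[ J(\theta)=\Dir_{\kappa\theta}+O(\ve),\qquad Y_\ve(\theta)=\Dir_{\kappa\theta}(b^1)+Y^{V_2}(\theta)+O(\ve).\]
\end{theorem}

\begin{proof}
Let $E(\theta)=\Dir_{\kappa\theta}$. By (\ref{dir}) its moments are polynomials in $\theta_1,\dots,\theta_{K-1}$, and they are bounded by $4^{|n|}$ for complex $|\theta_i|\le4$. Since $R>4$, the map $E$ is holomorphic into $\M^1$ for $|\theta_i|<4$. It satisfies $E(\theta)L^0_\theta=0$.

Let $\cV,\cH,\cV'$ consist of the elements of $\M^1,\M,\M^{-1}$ that annihilate affine functions. Let
\[ \cS(\nu)(f)=\nu(b^1\cdot\nabla f)+\nu(V_2f)-\nu(V_2)\nu(f),\]
which is a continuous polynomial map from $\M$ to $\M^{-1}$. Write $\nu=E(\theta)+w$ with $\theta=\nu(x)$. Since $\nu(L^0_\theta x_i)=0$, equation (\ref{main}) becomes
\[ \dot\theta=\ve\cS(\nu)(x),\qquad\dot w-wL^0_\theta=\ve\big(\cS(\nu)-DE(\theta)\,\cS(\nu)(x)\big).\]
We cut off the dependence on $\theta$ outside a neighbourhood of $\Delta$, as in Step 4 above. By (\ref{coer}), Lemma \ref{L.slow} applies. It gives $J=E+h$ and $Y_\ve=\cS(J)(x)$ with the stated expansions.

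For a solution in $\cP(\Delta)$, (\ref{coer}) gives $\frac d{dt}|w|^2\le-a|w|^2+C\ve^2$. So there is a time $t_0$ after which all such solutions lie in the tube $T$. They converge as in Lemma \ref{L.slow}(b), with the continuous phase $\bar\theta=\psi_{-t_0}\Pi(\theta_{t_0},w_{t_0})$.

It remains to treat the boundary of $\Delta$. Let $\mathcal A_t\subset\cP(\Delta)$ be the set of all values of solutions at time $t$. These sets are compact and decreasing. Their intersection $\mathcal A$ consists of solutions defined for all real times, so it lies in the invariant graph. The map sending $\theta$ to the mean at time $t$ of the solution started at $\delta_\theta$ is continuous and sends every face into itself. It is therefore onto $\Delta$, by degree theory. By compactness, every $\theta\in\Delta$ is the mean of a point of $\mathcal A$. Thus $J(\Delta)=\mathcal A$, and $\psi_t\Delta=\Delta$ for all real $t$.

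A probability measure whose mean lies in a face is carried by that face. Hence the faces are invariant and $Y_\ve\in\mathcal X$. For the phase of any solution we have
\[ \mathrm{dist}(\bar\theta,\Delta)\le e^{C\ve t}\,\mathrm{dist}(\psi_t\bar\theta,\Delta)\le Ce^{(C\ve-\omega)t}\to0,\]
so $\bar\theta\in\Delta$. Finally $J(\theta)$ has phase $\theta$, so the phase is onto.
\end{proof}

\subsection{A phase transition in the migration rate}

For $X\in\mathcal X$ the function $F_i=X_i/\theta_i$ extends continuously to $\Delta$, and $\sup|F_i|\le C\|X\|_{C^1}$. For $\kappa\ge1$ consider the identity
\begin{equation}\label{tri}
(F_i-F_j)\Big(\frac{\beta+e_k}\kappa\Big)+(F_j-F_k)\Big(\frac{\beta+e_i}\kappa\Big)+(F_k-F_i)\Big(\frac{\beta+e_j}\kappa\Big)=0,
\end{equation}
required for all distinct $i,j,k$ and all $\beta\in[0,\infty)^K$ with $|\beta|=\kappa-1$.

\begin{theorem}\label{T3}
(a) Let $\kappa<1$. For all $X\in\mathcal X$, $\Psi\in C^1(\Delta)$ and $\delta>0$ there is a polynomial $V$ such that
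\[ \|Y^V-X\|_{C^1(\Delta)}<\delta,\qquad\|\Dir_{\kappa\theta}(V)-\Psi\|_{C^1(\Delta)}<\delta .\]

\noindent(b) Let $\kappa\ge1$ and $K\ge3$. Every $C^1$ limit of fields $Y^V$ satisfies (\ref{tri}), and these fields are not dense in $\mathcal X$. If $\kappa>1$, a polynomial field $X\in\mathcal X$ is of the form $Y^V$ if and only if it satisfies (\ref{tri}).

\noindent(c) For every $\kappa>0$, the conclusion of (a) holds with the norms taken over any given closed ball in the interior of $\Delta$ of diameter less than $\sqrt2/\kappa$.
\end{theorem}

\begin{proof}
(a) The Bernstein polynomials of $X$ belong to $\mathcal X$ and converge to $X$ in $C^1$. So we may assume that the $F_i$ and $\Psi$ are polynomials. Note that $\sum\theta_iF_i=0$.

A common point of $\kappa\Delta+e_i$ and $\kappa\Delta+e_j$, $i\ne j$, has two coordinates at least $1$ and coordinate sum $\kappa+1$. So for $\kappa<1$ these $K$ simplices are disjoint. Hence there is a smooth function $f$ on the hyperplane $|\alpha|=\kappa+1$ with
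\[ f(\kappa\theta+e_i)=F_i(\theta)+\Psi(\theta)\qquad(\theta\in\Delta,\ 1\le i\le K).\]
Choose $V$ so that the polynomial $\widehat V$ is close to $f$ in $C^1$, and use (\ref{mean}) and (\ref{YV}).

(c) If $\kappa\theta+e_i=\kappa\theta'+e_j$ with $i\ne j$, then $\theta$ and $\theta'$ are at distance $\sqrt2/\kappa$. So the $K$ images of the ball are disjoint, and the same proof applies.

(b) For $X=Y^V$ the first term of (\ref{tri}) equals $\widehat V(\beta+e_k+e_i)-\widehat V(\beta+e_k+e_j)$, and the three terms cancel. The identity is preserved under $C^1$ limits. Example \ref{E.rps} below gives a field that violates it.

Conversely, let $\kappa>1$ and let the polynomial field $X$ satisfy (\ref{tri}). The $F_i$ are polynomials, so (\ref{tri}) holds on the whole hyperplane $|\beta|=\kappa-1$. For $i<K$ regard $G_i=F_i-F_K$ as a polynomial in $\kappa\theta_1,\dots,\kappa\theta_{K-1}$. Let $\nabla_i$ be the unit forward difference in the $i$th variable. Then (\ref{tri}) with $k=K$ says that $\nabla_jG_i=\nabla_iG_j$. The linear bijection sending products of falling factorials to monomials turns $\nabla_i$ into $\partial_i$. So by the Poincar\'e lemma there is a polynomial $f$ with $\nabla_if=G_i$ for all $i<K$. Choose $V$ with $\widehat V(\alpha)=f(\alpha_1,\dots,\alpha_{K-1})$. Then $\widehat V(\kappa\theta+e_i)-\widehat V(\kappa\theta+e_K)=F_i(\theta)-F_K(\theta)$, and hence $Y^V=X$.
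\end{proof}

\begin{corollary}
Fix any polynomial level I fitness $V_1$, for instance $V_1=0$, and let $X\in\mathcal X$ and $\delta>0$. If $\kappa<1$, there is a polynomial $V_2$ such that, for all small $\ve$, equation (\ref{main}) reduces on the whole of $\cP(\Delta)$ to a field $\ve Y_\ve$ with $\|Y_\ve-X\|_{C^1(\Delta)}<\delta$. For arbitrary $\kappa$ the same holds with the norm taken over a ball as in Theorem \ref{T3}(c).
\end{corollary}

\begin{proof}
Apply Theorem \ref{T3} to the field $X-\Dir_{\kappa\theta}(b^1)\in\mathcal X$, and then apply Theorem \ref{T2}.
\end{proof}

Thus at every migration rate, pure level II selection among $K$ types displays every behaviour of flows on a ball of dimension $K-1$ that persists under $C^1$ perturbation. Four types suffice for hyperbolic strange attractors.

\subsection{Examples}

\begin{example}[Cyclic dominance]\label{E.rps}
Let $F_1=\theta_3-\theta_2$, $F_2=\theta_1-\theta_3$, $F_3=\theta_2-\theta_1$, and $F_i=0$ for $i>3$. Then $X_i=\theta_iF_i$ is the replicator field of the rock-paper-scissors game. For $(i,j,k)=(1,2,3)$ the left side of (\ref{tri}) equals $6/\kappa$. So weak selection between demes can approximate this game on the whole simplex if and only if $\kappa<1$.
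\end{example}

\begin{example}[Fixation of the type that is worse for the deme]
Let $K=2$ and $V_1=0$. Define a cubic polynomial $V_2$ by
\[ \widehat V_2(\alpha)=t-\mu t^3,\qquad t=\alpha_1-\frac{\kappa+1}2,\qquad\frac4{(\kappa+1)^2}<\mu<\frac4{3\kappa^2+1}.\]
Such a $\mu$ exists exactly when $\kappa<1$. The lower bound on $\mu$ says that a pure deme of type 1 is less fit than a pure deme of type 2. With $\theta$ the mean frequency of type 1, the upper bound gives
\[ Y^{V_2}(\theta)=\theta(1-\theta)\Big(1-\mu\big(3\kappa^2(\theta-\half)^2+\tfrac14\big)\Big)\ge c_0\,\theta(1-\theta)\]
for some $c_0>0$. By Theorem \ref{T2}, $Y_\ve>0$ on $(0,1)$ for small $\ve$. So selection acting only between demes makes the fitter monomorphic state unstable and drives the system to the less fit one.
\end{example}

\subsection{Extensions and open questions}

The fitness functions in Theorem \ref{T1} have high degree, and the set $\cU$ need not be all of $\cP([0,1])$. The theorem therefore shows that no general qualitative theory of (\ref{kim}) is possible, and does not describe typical fitness functions. It would be useful to know which conditions on the shapes of $s$ and $V_2$ force convergence. In particular we do not know whether two types can be chaotic when $s$ is constant. It would also be interesting to identify which of the attractors found here are selected by the equilibrium of the two level Fleming-Viot process as the level II resampling rate tends to zero.

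\end{document}
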